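\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\GL{{\rm GL}}
\def\ad{{\rm ad}}
\def\tr{{\rm tr}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Linear groups of automorphisms of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be any finitely generated Coxeter group and let $\Gamma$ be a finitely generated group of automorphisms of $W$, none of which grows exponentially. We prove that $W\rtimes\Gamma$ is linear over $\Z$ and embeds in a compact orthogonal group. It follows that $\Aut(W)$ and $\Out(W)$ have both properties whenever the Coxeter diagram does not branch, in a sense which extends a condition of Bahls to arbitrary Coxeter groups.
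\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite. Its {\it diagram} has vertex set $S$, with an edge labeled $m_{st}$ between $s$ and $t$ whenever the order $m_{st}$ of $st$ is finite. The system is {\it even} if all labels are even, and of {\it large type} if no label is $2$. For $U\subseteq S$ we write $W_U$ for the {\it special subgroup} generated by $U$, and $U^\perp$ for the set of letters of $S\setminus U$ which commute with all of $U$. A set $C\subseteq S$ is a {\it separator} if $S\setminus C$ is disconnected.

Let $J\subseteq S$ be irreducible and spherical, with longest element $w_J$, and put $\hat J=J\cup J^\perp$. If $Y$ is a union of components of $S\setminus\hat J$, then replacing $Y$ by $w_JYw_J$ gives another Coxeter generating set. This move is an {\it elementary twist}. Generating sets related by such moves and conjugation are {\it twist-equivalent}.

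Bahls \cite{Ba} computed $\Aut(W)$ for even, large-type groups with a connected diagram which no vertex cuts into three or more pieces. Fioravanti \cite{Fi} has recently proved the twist conjecture, and deduced that $\Aut(W)$ is always finitely generated. Since $W$ is a linear group, it is natural to ask next whether $\Aut(W)$ is one. For free groups of rank at least $3$ the answer is negative, by Formanek and Procesi \cite{FP}. Their non-linear subgroup has the form $F_3\rtimes F_2$, where $F_2$ acts by the linearly growing automorphisms $x_3\mapsto x_3w(x_1,x_2)$. The goal of this paper is to show that no Coxeter group has an obstruction of this kind.

Call $\phi\in\Aut(W)$ {\it subexponential} if the word lengths satisfy
$$\lim_{n\to\infty}\ \max_{s\in S}|\phi^n(s)|^{1/n}=1.$$
This depends only on the outer class of $\phi$, and is unaffected by taking powers.

\begin{theorem}\label{main}
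Let $W$ be a finitely generated Coxeter group and let $\Gamma\le\Aut(W)$ be a finitely generated group of subexponential automorphisms. Then $W\rtimes\Gamma$ embeds in the group of isometries of a positive definite quadratic form on $\Z[\sqrt2]^n$, for some $n$. In particular it embeds in $\GL_{2n}(\Z)$ and in the compact group ${\rm O}(n)$.
\end{theorem}

To apply this to the whole of $\Aut(W)$, call a component $K$ of $S\setminus C$ {\it active} if $W_C$ is not its own normalizer in $W_{K\cup C}$. We say that $(W,S)$ is {\it unbranched} if it satisfies the following condition.

\vskip 2mm

\noindent (UB) \ In no generating set twist-equivalent to $S$ is there a separator with three or more active components.

\vskip 2mm

\noindent Only finitely many diagrams need to be inspected.

\begin{theorem}\label{aut}
If $(W,S)$ is unbranched, then $\Aut(W)$, $\Out(W)$ and $W\rtimes\Aut(W)$ are linear over $\Z$ and embed in compact orthogonal groups.
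\end{theorem}

For even systems a twist does not change the diagram, so one diagram suffices. In particular the theorem covers the groups of \cite{Ba} and free products of two of them.

\begin{corollary}\label{nvb}
Let $(W,S)$ be even and of large type. Suppose that the diagram has at most two components, and that no vertex cuts its component into more than two pieces. Then $\Aut(W)$ and $\Out(W)$ are linear over $\Z$.
\end{corollary}

We do not decide linearity of $\Aut(W)$ in the branched case. The simplest branched group is a free product of three copies of $\Z/2$. Its automorphism group is $\Aut(F_2)$, whose linearity over a field is equivalent to that of the braid group $B_4$ \cite{DFG,Kr}. For four or more factors the question appears to be open. Theorem \ref{main} shows that a finitely generated non-linear subgroup would have to contain an exponentially growing automorphism.

Let us mention the closest earlier work. Charney, Ruane, Stambaugh and Vijayan \cite{CRSV} showed that if $W$ is right-angled and has no separating intersection of links, then $\Aut(W)$ is virtually a right-angled Coxeter group, hence linear. In their setting $\Out(W)$ is finite. Carette \cite{Ca} showed that $\Out(W)$ always virtually embeds in $\Aut(W)$. When $\Gamma$ is trivial, Theorem \ref{main} follows from the work of Haglund and Wise \cite{HW} and an observation of Agol (see Douba \cite{Do}), and Section 3 adapts their arguments. The idea of making a representation of an amalgam faithful by bending goes back to Shalen \cite{Sh}; see \cite{DT,WY} for recent uses.

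Our proof is by induction on the number of non-edges of the diagram. In Sections 6 and 7 we find a splitting of $W$ which is invariant under a finite-index subgroup of $\Gamma$. In Section 5 we untwist the splitting, producing a Coxeter group with fewer non-edges which contains both factors. In Section 4 we recover $W$ by bending. Special subgroups need not be retracts when there are odd labels, and for this reason we carry a statement about double cosets through the induction.

\section{Special subgroups and admissible representations}

For $U\subseteq S$, let $U_\infty$ be the union of the non-spherical irreducible components of $U$. We call $U$ {\it essential} if $U=U_\infty$; the empty set is essential. We use the following standard facts \cite{Da,De,Pa}.

\vskip 2mm

\noindent (P1) \ An element of $W_UW_V$ has a reduced expression consisting of a word in $U$ followed by a word in $V$. Thus $W_X\cap W_UW_V=W_{X\cap U}W_{X\cap V}$.

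\noindent (P2) \ If $gW_Ug^{-1}\le W_V$, then the shortest element $g_0$ of $W_VgW_U$ satisfies $g_0Ug_0^{-1}\subseteq V$. Thus $|U|\le|V|$, with equality only if $gW_Ug^{-1}=W_V$. If $g\in W_X$, then $g_0\in W_X$.

\noindent (P3) \ If $D$ is essential, then $W_D$ has no non-trivial finite normal subgroup, its centralizer is $W_{D^\perp}$, and its normalizer is $W_D\times W_{D^\perp}$.

\noindent (P4) \ Special subgroups are closed in the profinite topology, and $W$ has finitely many conjugacy classes of finite subgroups.

\vskip 2mm

A Coxeter generating set $R$ is {\it angle-compatible} with $S$ if each vertex and each edge of $S$ has a conjugate in $R$. Fioravanti's theorem \cite[Theorem A]{Fi} says that $R$ is then twist-equivalent to $S$. Twists preserve the numbers of vertices and edges of the diagram.

By (P4), a finite-index subgroup of $\Aut(W)$ acts on each finite subgroup as a conjugation. Such automorphisms carry $S$ to an angle-compatible set and permute the reflections. If one of them preserves $W_U$, then it preserves $W_{U_\infty}$, which is generated by the reflections in $W_U$ lying outside its largest finite normal subgroup. We write $\ad(g)$ for conjugation by $g$.

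Let $\cO=\Z[\sqrt2]\subset\mathbb R$, and let $a\mapsto a^\sigma$ be Galois conjugation. Put $\eta=\sqrt2-1$. The letter $\epsilon$ will denote a sufficiently high even power of $\eta$, so that $\epsilon>0$ is small and $\epsilon^\sigma=1/\epsilon$.

An {\it admissible representation} $\rho$ of a group is an action on a free $\cO$-module $L$ of finite rank which preserves a positive definite symmetric form $L\times L\to\cO$. Its {\it coefficients} are the functions $g\mapsto\la u,\rho(g)v\ra$ with $u,v\in L\otimes\Q$. Admissibility is preserved by direct sums, tensor products, pullbacks, and induction from subgroups of finite index.

Let $\Lambda\le\Out(W)$. We call an admissible representation of $W$ {\it $\Lambda$-invariant} if its character is fixed by a finite-index subgroup of $\Lambda$. The coefficients of these representations form an algebra $\cA(\Lambda)$ over $\Q(\sqrt2)$. It is stable under left and right translation and contains all functions which factor through a finite quotient of $W$. A subset of $W$ is {\it $\Lambda$-closed} if it is the zero set of a function in $\cA(\Lambda)$. Translates and finite unions of $\Lambda$-closed sets are $\Lambda$-closed.

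Given an admissible $\rho$ with character $\chi$, let $M$ be the span of $\rho(W)$ over $\Q(\sqrt2)$. The trace form on $M$ is positive definite, and $\la\rho(x),\rho(y)\ra=\chi(xy^{-1})$. If $\Gamma\le\Aut(W)$ fixes $\chi$, then
\begin{equation}\label{hol}
(w,\gamma)\cdot\rho(x)=\rho(w\gamma(x))
\end{equation}
preserves these inner products. It therefore defines an admissible representation of $W\rtimes\Gamma$ on the $\cO$-span of $\rho(W)$.

For $X\subseteq W$ let $\Pi_X$ be the orthogonal projection of $M$ onto the span of $\rho(X)$, and put
$$d_X(w)=\|(1-\Pi_X)\rho(w)\|^2.$$
This is a non-negative coefficient of $\rho\otimes\rho$, invariant under all translations which preserve $X$. It vanishes at $w$ exactly when every coefficient of $\rho$ that vanishes on $X$ also vanishes at $w$.

A pair $(P,P')$ of subsets of $S$ is {\it $\Lambda$-stable} if each element of some finite-index subgroup of $\Lambda$ has a representative preserving both $W_P$ and $W_{P'}$. The following is the statement that we prove by induction.

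\begin{theorem}\label{closed}
Let $\Lambda\le\Out(W)$ be a finitely generated group of subexponential classes, and let $(P,P')$ be $\Lambda$-stable. Then $W_PW_{P'}$ is $\Lambda$-closed.
\end{theorem}

The set $W_PW_{P'}$ is a finite union of two-sided translates of $W_{P_\infty}W_{P'_\infty}$, and $(P_\infty,P'_\infty)$ is again stable. So we may always assume that $P$ and $P'$ are essential.

\section{Double cosets when no automorphisms are present}

\begin{proposition}\label{base}
For all $P,P'\subseteq S$, the set $W_PW_{P'}$ is the zero set of a coefficient of an admissible representation. In particular it is closed in the profinite topology.
\end{proposition}

\begin{proof}
The second statement follows from the first by reduction modulo large primes.

First let $R$ be a right-angled Coxeter group. Take the reflection representation whose Gram matrix has entry $1$ on the diagonal, $0$ for commuting generators, and $-\epsilon$ otherwise. It is admissible. In its Galois conjugate the last entries are $-1/\epsilon\le-1$, so it is faithful by Tits' theorem. Let $r_U$ be the retraction onto the special subgroup $R_U$. One checks that $x\in R_UR_{U'}$ if and only if
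$$x^{-1}\,r_U(x)\,r_{U\cap U'}(x)^{-1}\,r_{U'}(x)=1.$$
The trace of the left side is a coefficient of a tensor product of admissible representations, and it equals the dimension only when the equation holds. This proves the proposition for $R$.

Now let $W$ be arbitrary. Identify reflections with walls and elements with chambers. A wall is {\it elementary for} a chamber if no other wall separates it from that chamber. By Brink and Howlett \cite{BH}, the set $\mathcal E$ of walls elementary for $1$ is finite; it contains $S$. Let $N$ be a common multiple of the orders of the torsion elements of $W$. Choose a finite quotient $\pi:W\to Q$ such that

\vskip 1mm

a. \ $\pi$ is injective on $\mathcal E$;

b. \ $\pi(st)^N\ne1$ whenever $s\in S$, $t\in\mathcal E$ and $st$ has infinite order;

c. \ $\pi(t)\notin\pi(W_U)$ whenever $U\in\{P,P'\}$ and $t\in\mathcal E\setminus W_U$.

\vskip 1mm

Let $R$ be the right-angled Coxeter group with one generator $c_x$ for each image $x\in Q$ of a reflection, in which $c_x$ and $c_y$ commute when $(xy)^N=1$. The group $Q$ acts on $R$ by conjugating the indices. The rule $s\mapsto(c_{\pi(s)},\pi(s))$ defines a homomorphism $\theta:W\to R\rtimes Q$, because a relator $(st)^m$ crosses each of $m$ walls twice and their generators commute. If a reduced word for $w$ crosses the walls $t_1,\dots,t_n$, then
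$$\theta(w)=(c_1\cdots c_n,\pi(w)),\qquad c_i=c_{\pi(t_i)}.$$
Let $w_0=1,\dots,w_n=w$ be the chambers on this path.

We claim that if $c_j$ commutes with $c_i,\dots,c_{j-1}$, then $t_j$ is elementary for $w_{i-1}$. Otherwise, since $t_j$ is elementary for $w_{j-1}$, there is $k$ with $i\le k<j$ such that it is elementary for $w_k$ but not for $w_{k-1}$. Then $t_k$ separates $w_{k-1}$ from $t_j$, so $t_kt_j$ has infinite order. Conjugating by $w_k^{-1}$ and applying b shows that $c_k$ and $c_j$ do not commute. This proves the claim.

In the situation of the claim, conjugating by $w_{i-1}^{-1}$ and applying a gives $c_i\ne c_j$. Thus $c_1\cdots c_n$ is reduced in $R$.

For $U\subseteq S$, let $R(U)$ be generated by the $c_{\pi(t)}$ with $t$ a reflection in $W_U$, and put $H_U=R(U)\rtimes\pi(W_U)$. Then $\theta(W_U)\le H_U$. Suppose that $\theta(w)\in H_PH_{P'}$, and that $w\ne1$ is shortest in $W_PwW_{P'}$. Then
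$$c_1\cdots c_n\in R(P)\cdot\pi(w)R(P')\pi(w)^{-1}.$$
By (P1) in $R$, some $c_j$ either lies in the first factor and commutes with all earlier letters, or lies in the second and commutes with all later letters. In the first case $t_j\in\mathcal E$ by the claim, so $t_j\in W_P$ by c. But $t_jw$ is shorter than $w$, a contradiction. The second case is the first one for $w^{-1}$.

Hence $W_PW_{P'}=\theta^{-1}(H_PH_{P'})$. The set $H_PH_{P'}$ is a finite union of translates of products of two special subgroups of $R$. Inducing representations from $R$ to $R\rtimes Q$ completes the proof.
\end{proof}

\section{Bending along a cut}

A {\it cut} of $S$ is a pair $(A,B)$ of proper subsets with $S=A\cup B$ and no edge joining $A\setminus B$ to $B\setminus A$. With $C=A\cap B$ we then have $W=W_A*_{W_C}W_B$.

In this section and the next we fix a cut, and assume that every element of $\Lambda$ has a representative preserving $W_A$ and $W_B$. We let $\Gamma$ be the group of all such representatives, and replace it by finite-index subgroups when necessary. A set $X\subseteq W$ is {\it closed on the factors} if some function in $\cA(\Lambda)$ vanishes on $X$ and at no other point of $W_A\cup W_B$.

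\begin{proposition}\label{bend}
Suppose that $W_C$ and $W_PW_{P'}$ are closed on the factors. Suppose also that $W_UW_C$ is closed on the factors for each $U\in\{P,P'\}$ with $U\not\subseteq A$. Then $W_PW_{P'}$ is $\Lambda$-closed.
\end{proposition}

\begin{proof}
Choose one $\Lambda$-invariant representation $\rho$ having all the given functions among its coefficients. The group $G=W\rtimes\Gamma$ acts on $M$ by \eqref{hol}, and hence by conjugation on ${\rm End}(M)$. After scaling the trace form, this gives an admissible representation on a lattice $L\subset{\rm End}(M)$.

Let $v\in L$ be a positive integer multiple of $\Pi_{W_C}$. It is fixed by $W_C\rtimes\Gamma$, and $wv$ is the same multiple of $\Pi_{wW_C}$. So no element of $(W_A\cup W_B)\setminus W_C$ fixes $v$. Let $X=Gv=Wv$.

For $U\in\{P,P'\}$ define a $W_U$-invariant function $h_U$ on $X$ by
$$h_U=1\ \text{ if }U\subseteq A,\qquad h_U(x)=\la 1-\Pi_{W_UW_C},x\ra\ \text{ otherwise}.$$
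In the second case, $h_U(wv)=0$ exactly when $\rho(wW_C)$ lies in the span of $\rho(W_UW_C)$. Thus $h_U(v)=0$, while $h_U(gv)\ne0$ for $g\in(W_A\cup W_B)\setminus W_UW_C$.

\vskip 2mm

\noindent {\bf Step 1: a family of reflections.} For $x,y\in X$ put $\delta=\|x-y\|^2$ and
$$k(x,y)=1-\epsilon\delta+\eta\epsilon^2\delta^2.$$
Since $\delta=2\|v\|^2-2\la x,y\ra$, we have $k(x,y)=c_0+c_1\la x,y\ra+c_2\la x,y\ra^2$, where the $c_i\in\cO$ are all positive for small $\epsilon$.

If $x\ne y$, then $\delta$ is an algebraic integer with $0<\delta\le4\|v\|^2$, so $|\delta^\sigma|\ge1/(4\|v\|^2)$. For small $\epsilon$ the number $t=|\delta^\sigma|/\epsilon$ is therefore at least $2$. As $\eta^\sigma<-2$, we get
\begin{equation}\label{neg}
k(x,y)^\sigma\le1+t-2t^2\le-1\qquad(x\ne y).
\end{equation}

Give $\tilde L=\cO\oplus L\oplus(L\otimes L)$ the form in which the three summands have weights $c_0,c_1,c_2$, and let $\tilde\rho$ be the natural admissible representation of $G$ on $\tilde L$. The vectors $e_x=(1,x,x\otimes x)$ satisfy $\la e_x,e_y\ra=k(x,y)$. They are unit vectors, so the reflections $r_x(u)=u-2\la u,e_x\ra e_x$ preserve $\tilde L$.

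Suppose that $x_1,\dots,x_i\in X$, with consecutive terms distinct. We claim that
\begin{equation}\label{root}
r_{x_1}\cdots r_{x_{i-1}}e_{x_i}=\sum_{j\le i}\lambda_{ij}e_{x_j},\qquad\text{with all }\lambda_{ij}^\sigma>0.
\end{equation}
Put $y_j=r_{x_j}\cdots r_{x_{i-1}}e_{x_i}$ and $a_j=\la y_j,e_{x_j}\ra^\sigma$. We show by descending induction that $a_j>0$ and that $\la y_j,e_z\ra^\sigma\le-a_j$ for $z\ne x_j$. For $j=i$ this is \eqref{neg}. Given it for $j$, the number $b=-\la y_j,e_{x_{j-1}}\ra$ has $b^\sigma\ge a_j$, and $y_{j-1}=y_j+2be_{x_{j-1}}$. Thus $a_{j-1}=b^\sigma$, and for $z\ne x_{j-1}$ we have $\la y_{j-1},e_z\ra^\sigma\le a_j-2b^\sigma\le-b^\sigma$. The numbers $2b$, together with $\lambda_{ii}=1$, are the coefficients in \eqref{root}.

\vskip 2mm

\noindent {\bf Step 2: the bent representation.} The reflection $r_v$ commutes with $\tilde\rho(W_C\rtimes\Gamma)$. So there is an admissible representation $\beta$ of $G$ which equals $\tilde\rho$ on $W_A\rtimes\Gamma$ and equals $r_v\tilde\rho\,r_v$ on $W_B\rtimes\Gamma$. Since they extend to $G$, the restrictions of $\beta$ and $\tilde\rho$ to $W$ are $\Lambda$-invariant.

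The function $h_U^2$ is constant or is a quadratic form in $x$. Hence there is a vector $u_U\in\tilde L\otimes\Q$, fixed by $\tilde\rho(W_U)$, with $\la u_U,e_x\ra=-h_U(x)^2$. It is also fixed by $\beta(W_U)$, because either $U\subseteq A$ or $r_v$ fixes $u_U$. Therefore
$$\Phi(w)=\la u_P,\beta(w)u_{P'}\ra-\la u_P,\tilde\rho(w)u_{P'}\ra$$
lies in $\cA(\Lambda)$, is constant on the double cosets $W_PwW_{P'}$, and vanishes at $1$.

\vskip 2mm

\noindent {\bf Step 3: non-vanishing.} Let $w\notin W_A\cup W_B$ be shortest in its double coset. Break a reduced word for $w$ into blocks, $w=g_0g_1\cdots g_n$ with $n\ge2$ even, where the even blocks lie in $W_A$ and the odd blocks in $W_B$. We may arrange that no block lies in $W_C$, except that $g_0$ and $g_n$ may be trivial. Put $x_i=g_0\cdots g_{i-1}v$. Consecutive $x_i$ are distinct, and $\beta(w)=r_{x_1}\cdots r_{x_n}\tilde\rho(w)$.

For any vector $u$, telescoping gives
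$$r_{x_1}\cdots r_{x_n}u-u=-2\sum_i\la u,e_{x_i}\ra\,r_{x_1}\cdots r_{x_{i-1}}e_{x_i}.$$
Take $u=\tilde\rho(w)u_{P'}$ and use \eqref{root} to obtain
$$\Phi(w)=-2\sum_{j\le i}\lambda_{ij}\,h_P(x_j)^2\,h_{P'}(w^{-1}x_i)^2.$$
After applying $\sigma$, all summands are non-negative. It is enough to find one which is not zero.

Let $g$ be the first non-trivial block. It is shortest in $W_Pg$ and is not in $W_C$, so $g\notin W_PW_C$ by (P1). Hence $h_P(x_j)\ne0$, where $j=1$ if $g_0\ne1$ and $j=2$ otherwise. Symmetrically $h_{P'}(w^{-1}x_i)\ne0$, where $i=n$ if $g_n\ne1$ and $i=n-1$ otherwise. We have $j\le i$, since $w\notin W_B$. Thus $\Phi(w)\ne0$.

The function $d_{W_PW_{P'}}+\Phi^2$ is constant on double cosets. Evaluating it at their shortest elements shows that its zero set is $W_PW_{P'}$.
\end{proof}

\section{Untwisting a cut}

Write $C=D\sqcup F$, where $D=C_\infty$ and $F$ is spherical. Put $Y_A=A\cap D^\perp$ and $Y_B=B\cap D^\perp$; both contain $F$. Define
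$$\bar W=(W_A*_{W_D}W_B)\big/\la\la\,[W_{Y_A},W_B],\ [W_A,W_{Y_B}]\,\ra\ra.$$
This is a Coxeter group. Its diagram $\bar S$ consists of copies of $A$ and $B$, glued along $D$ only, with new edges labeled $2$. So there are embeddings $\iota_A:W_A\to\bar W$ and $\iota_B:W_B\to\bar W$ onto special subgroups, which agree on $W_D$. For $U\subseteq S$ put $\bar U=\iota_A(U\cap A)\cup\iota_B(U\cap B)$.

\begin{lemma}\label{count}
If $D^\perp\not\subseteq C$, then $\bar S$ has fewer non-edges than $S$.
\end{lemma}

\begin{proof}
Every non-edge in $C$ lies in $D$. So the non-edges which lie within $A$ or within $B$ correspond bijectively in the two diagrams. The remaining non-edges number $|A\setminus C|\cdot|B\setminus C|$ in $S$, and $|A\setminus(D\cup Y_A)|\cdot|B\setminus(D\cup Y_B)|$ in $\bar S$.
\end{proof}

Assume that $\Gamma$ permutes the reflections. Each $\phi\in\Gamma$ preserves $W_C$ and $W_D$, and hence the centralizers $W_{Y_A}$ and $W_{Y_B}$ of $W_D$ in the two factors. So it induces an automorphism $\bar\phi$ of $\bar W$, which is subexponential if $\phi$ is.

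The inner automorphisms in $\Gamma$ are the $\ad(df)$ with $d\in W_D$ and $f\in W_F$. They induce the inner automorphisms $\ad(\iota_A(df)\iota_B(f))$. We therefore obtain a homomorphism from $\Lambda$ onto a group $\bar\Lambda\le\Out(\bar W)$.

\begin{proposition}\label{transfer}
Let $P,P'\subseteq S$. If $\bar W_{\bar P}\bar W_{\bar P'}$ is $\bar\Lambda$-closed, then $W_PW_{P'}$ is closed on the factors.
\end{proposition}

\begin{proof}
The group $W$ need not map to $\bar W$, because $F$ has been doubled. We use a cocycle instead.

By Proposition \ref{base} and (P1), there is a finite quotient $\pi:W\to Q$ such that, for all $U,U'\in\{\emptyset,P,P'\}$ and $f\in W_F$,
\begin{equation}\label{sep}
\pi(f)\in\pi(W_{D\cup U}W_{U'})\quad\Longrightarrow\quad f\in W_{F\cap U}W_{F\cap U'}.
\end{equation}
Let $W$ act on $Q$ by left multiplication. We construct a map $\mu:Q\to W_F$ such that
$$\mu(dfq)=f\mu(q)\ \ (d\in W_D,\ f\in W_F),\qquad \mu(\pi(W_U))\subseteq W_{F\cap U}\ \ (U=P,P').$$

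By \eqref{sep} with $U=U'=\emptyset$, the first requirement can be met on each $W_C$-orbit by setting $\mu=1$ at any one chosen point. Suppose that an orbit contains points $x\in\pi(W_P)$ and $y\in\pi(W_{P'})$, say $x=dfy$. By \eqref{sep}, $f=f_1f_2$ with $f_1\in W_{F\cap P}$ and $f_2\in W_{F\cap P'}$. Replacing $x$ by $f_1^{-1}x$ and $y$ by $f_2y$, we get $x=dy$, and we set $\mu(x)=\mu(y)=1$. If an orbit meets only one of $\pi(W_P)$ and $\pi(W_{P'})$, we choose its point in that one. The second requirement now follows from \eqref{sep} with $U'=\emptyset$.

Put $\kappa(q)=\iota_A(\mu(q))\,\iota_B(\mu(q))^{-1}$. For $a\in W_A$ and $b\in W_B$ define
$$\alpha(a,q)=\iota_A(a),\qquad\alpha(b,q)=\kappa(bq)\,\iota_B(b)\,\kappa(q)^{-1}.$$
The two formulas agree on $W_C$, since $\kappa(dfq)=\iota_A(f)\kappa(q)\iota_B(f)^{-1}$ and $\kappa(q)$ commutes with $W_D$. So they extend to a map $\alpha:W\times Q\to\bar W$ with $\alpha(gh,q)=\alpha(g,hq)\alpha(h,q)$.

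A finite-index subgroup of $\Gamma$ fixes $W_F$ pointwise and satisfies $\pi\phi=\pi$. Its elements satisfy $\alpha(\phi(w),q)=\bar\phi(\alpha(w,q))$. Hence, if $\bar\rho$ is a $\bar\Lambda$-invariant representation on $\bar L$, then
$$w\cdot(\xi\otimes q)=\bar\rho(\alpha(w,q))\xi\otimes wq$$
is a $\Lambda$-invariant representation of $W$ on $\bar L\otimes\cO[Q]$.

Let $\bar d\in\cA(\bar\Lambda)$ be non-negative, with zero set $\bar W_{\bar P}\bar W_{\bar P'}$. By the last paragraph,
$$\Psi(w)=\sum_{q\in\pi(W_{P'}),\ wq\in\pi(W_P)}\bar d(\alpha(w,q))$$
belongs to $\cA(\Lambda)$. For $U\in\{P,P'\}$ we have $\alpha(W_U\times\pi(W_U))\subseteq\bar W_{\bar U}$, as one sees on generators.

Let $w=xy$ with $x\in W_P$ and $y\in W_{P'}$. In each term of $\Psi(w)$ we have $yq\in\pi(W_P)$, so $\alpha(w,q)=\alpha(x,yq)\alpha(y,q)$ lies in $\bar W_{\bar P}\bar W_{\bar P'}$. Thus $\Psi(w)=0$.

Now let $w\in(W_A\cup W_B)\setminus W_PW_{P'}$. In each term, $\alpha(w,q)$ lies in the $(\bar W_{\bar P},\bar W_{\bar P'})$-double coset of $\iota_A(w)$ or $\iota_B(w)$. This double coset is non-trivial by (P1). So $\Psi(w)>0$ unless the sum is empty, which happens only if $\pi(w)\notin\pi(W_PW_{P'})$. Adding to $\Psi$ the indicator function of the last condition gives the required function.
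\end{proof}

\section{Separators and star decompositions}

We say that $C$ {\it separates} $P\subseteq S$ if at least two components of $S\setminus C$ meet $P$. For a component $K$, we write $\partial K\subseteq C$ for the set of its neighbors in $C$. We call $K$ {\it full} if $\partial K=C$. The following observation is due to Mihalik and Tschantz \cite{MT}.

\begin{lemma}\label{mt}
Let $W$ act on a tree without inversions, let $e$ be an edge, and let $E$ be the set of letters fixing $e$. The fixed sets of the letters in any one component of $S\setminus E$ lie on one side of $e$. If $W_P$ has no fixed point, then $e$ can be chosen in the minimal $W_P$-invariant subtree so that $E$ separates $P$.
\end{lemma}

\begin{proof}
Adjacent letters generate a finite group, so their fixed subtrees meet. If $W_P$ has no fixed point, then two letters of $P$ have disjoint fixed subtrees, by Helly's theorem. Take $e$ between them.
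\end{proof}

Suppose that $C$ separates $P$, and let $K_1,\dots,K_m$ be the components of $S\setminus C$ which meet $P$. Put
$$Q_i=W_{P\cap(K_i\cup C)},\qquad N=N_{W_P}(W_C),\qquad Z_i=(N\cap Q_i)/W_{P\cap C}.$$
Let $T$ be the Bass--Serre tree of the star with center group $W_C$ and one leaf group $W_{K\cup C}$ for each component $K$. Its minimal $W_P$-invariant subtree $T_P$ consists of the $W_P$-translates of the edges $e_1,\dots,e_m$ belonging to $K_1,\dots,K_m$. By (P2), the edges of $T_P$ fixed by $W_C$ are the $N$-translates of these. Hence
\begin{equation}\label{free}
Z:=N/W_{P\cap C}=Z_1*\cdots*Z_m.
\end{equation}

\begin{lemma}\label{star}
Let $\Gamma\le\Aut(W)$ preserve $W_P$. Suppose that $C$ separates $P$, and that no subset of $S$ conjugate to a proper subset of $C$ does so. Then we may replace $S$ by a twist-equivalent set containing $C$, and $P$ by a subset of the same size which generates the same group, so that these hypotheses persist and the following holds. Each element of some finite-index subgroup of $\Gamma$ is, up to conjugation by $W_P$, an automorphism $\phi$ with
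$$\phi(W_C)=W_C,\qquad\phi(Q_i)=n_iQ_in_i^{-1}\quad(n_i\in N,\ 1\le i\le m).$$
\end{lemma}

\begin{proof}
By Lemma \ref{mt} and (P2), the minimality hypothesis says that $W$ has no splitting over a proper subgroup of $W_C$ in which $W_P$ is non-elliptic. So it does not depend on the generating set. Among all permitted replacements in which $C$ separates $P$, choose one with $m$ maximal. Write $T^\phi$ for the tree $T$ with the action twisted so that its stabilizers are the $\phi$-images of those of $T$.

Let $\gamma\in\Gamma$. Lemma \ref{mt} for $T^\gamma$ gives a set $E$ separating $P$ with $W_E\le x\gamma(W_C)x^{-1}$, where $x\in W_P$. The same argument for $E$ and $\gamma^{-1}$ gives a set $E'$ separating $P$ such that $W_{E'}$ is conjugate into $\gamma^{-1}(W_E)$, and hence into $W_C$. By minimality and (P2), all these inclusions are equalities. So $\gamma(W_C)$ is $W_P$-conjugate to one of finitely many special subgroups. We may therefore pass to a finite-index subgroup and consider automorphisms $\phi$ preserving both $W_P$ and $W_C$.

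We claim that $Q_i$ and $W_C$ have a common fixed point in $T^\phi$. Let $U=P\cap(K_i\cup C)$, and let $o\in T_P$ be the base center vertex, which is fixed by $W_C$. Consider the fixed subtree of $W_C$ and those of the letters of $U\setminus C$. All of them meet $T_P$. If the claim fails, two of them are disjoint, and there is an edge $e$ of $T_P$ between them. The one on the side away from $o$ belongs to a letter $u\in P\cap K_i$.

Let $E$ be the set of letters fixing $e$, and let $X$ be the component of $S\setminus E$ containing $u$. By Lemma \ref{mt}, $X$ misses $C$, so $X\subseteq K_i$. Thus $\partial X\subseteq K_i\cup C$ separates $P$. The stabilizer of $e$ is a $W_P$-conjugate of $W_C$. By minimality it equals $W_E$, and $E=\partial X$.

In the untwisted tree $T$, the group $W_E$ fixes the leaf end of $e_i$ and a center vertex of $T_P$. It therefore fixes the first edge of the path between them, so $W_E$ is conjugate to $W_C$ by an element of $Q_i=W_U$. Now consider the tree of the cut $(S\setminus X,\,X\cup E)$. Here $W_C$ fixes the vertex with stabilizer $W_{S\setminus X}$, and also a $W_U$-translate of the base edge. The path between them consists of $W_U$-translates of the base edge. Its first edge gives $q\in W_{U\setminus X}$ with $qW_Eq^{-1}=W_C$. By (P2) we may assume that $qEq^{-1}=C$.

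It follows that $(S\setminus X)\cup qXq^{-1}$ is a Coxeter generating set, angle-compatible with $S$, and that $(P\setminus X)\cup q(P\cap X)q^{-1}$ generates $W_P$. In the new diagram, $qXq^{-1}$ and the $K_j$ with $j\ne i$ are components of the complement of $C$. Moreover $K_i\setminus X$ meets $P$. This is clear if the second of our two subtrees belongs to a letter. If it belongs to $W_C$, then $W_E\ne W_C$, so $q\notin W_C$ and $U\setminus X\not\subseteq C$. Thus $m$ has increased, a contradiction which proves the claim.

Projecting the common fixed point to $T_P$ gives another one. It is not a center vertex, since $Q_i$ has larger rank than $W_{P\cap C}$. The last edge on the path from $o$ to this point is fixed by $W_C$, so it has the form $ne_j$ with $n\in N$. Hence $Q_i\le n\phi(Q_j)n^{-1}$. The same argument applies to $\phi^{-1}$, and $Q_i$ fixes only one vertex of $T_P$ in the untwisted action. So the inclusion is an equality. Thus $\phi$ permutes the $N$-conjugacy classes of the $Q_i$, and we pass to the kernel of this action.
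\end{proof}

We shall use two facts about free products. The first is standard.

\vskip 2mm

\noindent $(\dagger)$ \ An automorphism of $Z'*Z''$ which preserves the conjugacy classes of the two non-trivial factors is, up to an inner automorphism, one which preserves both factors.

\vskip 2mm

The second is a form of Kolchin's theorem.

\begin{lemma}\label{kolchin}
Let $Z=Z_1*\cdots*Z_m$, where $m\ge2$ and the $Z_i$ are countable and non-trivial. Let $H\le\Out(Z)$ be a finitely generated group preserving the conjugacy class of each $Z_i$. Suppose that no translation length in the Bass--Serre tree grows exponentially under iteration of an element of $H$. Then there are elements $g_i\in Z$ with $Z=*_i\,g_iZ_ig_i^{-1}$, and a grouping of these factors into two non-trivial products $Z'$ and $Z''$, whose conjugacy classes are preserved by a finite-index subgroup of $H$.
\end{lemma}

\begin{proof}
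Choose a virtually invariant grouping of this kind into the least possible number $k\ge2$ of products, and suppose that $k\ge3$. Guirardel and Horbez \cite[Theorem 1]{GH} prove that a finitely generated group of outer automorphisms of such a free product, preserving the classes of its $k$ factors, either virtually preserves a proper non-peripheral relative free factor or contains a fully irreducible element.

The first alternative reduces $k$. In the second, the element has a train track representative with stretch factor greater than $1$ \cite{FM}. So some translation length grows exponentially in the tree of the grouping. The original tree maps to that tree by an equivariant Lipschitz map, which contradicts the hypothesis.
\end{proof}

\section{An invariant cut}

\begin{proposition}\label{cut}
Let $\Lambda\le\Out(W)$ be an infinite, finitely generated group of subexponential classes, and let $(P,P')$ be a $\Lambda$-stable pair of essential sets. After replacing $\Lambda$ by a finite-index subgroup, and $S$ by a twist-equivalent set for which $W_P$ and $W_{P'}$ are still special, there is a cut $(A,B)$ with the following properties.

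\vskip 1mm

{\rm a.} \ The set $C=A\cap B$ satisfies $(C_\infty)^\perp\not\subseteq C$.

{\rm b.} \ Each element of $\Lambda$ has a representative $\phi$ which preserves $W_A$, $W_B$, and each $W_U$ with $U\in\{P,P'\}$ and $U\not\subseteq A$.

{\rm c.} \ For this $\phi$ there is $a\in W_A$ such that $\ad(a)\phi$ preserves $W_P$ and $W_{P'}$.
\end{proposition}

\begin{proof}
To keep track of $P$ and $P'$, we add two commuting letters $p$ and $p'$, called {\it markers}. Join $p$ to the letters of $P\cup P^\perp$, and $p'$ to those of $P'\cup P'^\perp$, by edges labeled $2$. Call the resulting system $(W^+,S^+)$. Killing the markers retracts $W^+$ onto $W$.

By (P3), an automorphism $\gamma$ preserving $W_P$ and $W_{P'}$ extends to an automorphism $\gamma^+$ fixing the markers. Two such representatives of one class differ by conjugation by an element that centralizes both markers. So, after passing to finite index, $\Lambda$ lifts to a group of subexponential classes in $\Out(W^+)$. We may assume that these classes carry $S^+$ to angle-compatible sets.

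Let $\mathcal S$ be the set of generating sets twist-equivalent to $S^+$. Each member of $\mathcal S$ can be conjugated to contain $p$ and $p'$; we call its other letters {\it real}. The real letters map to a Coxeter generating set of $W$ which is twist-equivalent to $S$. The centralizer of $p$ is generated by $p$ and its neighbors, so its image $W_P\times W_{P^\perp}$ is special for this set. Each reflection in this product lies in one factor, so $W_P$ is special too. The same holds for $W_{P'}$.

Call a subset $C$ of a member of $\mathcal S$ {\it loose} if $(C_\infty)^\perp\setminus C$ contains a real letter. Equivalently, the image in $W$ of the centralizer of $\la C_\infty\ra$ is not contained in the image of $\la C\ra$. So looseness does not depend on which member contains $C$, and it passes to conjugates and to subsets.

\vskip 2mm

\noindent {\bf Step 1: some member of $\mathcal S$ has a loose separator.} Suppose not. An irreducible spherical set $J$ is either a single marker or consists of real letters. A twist by a marker changes neither the Coxeter matrix nor the images of the letters in $W$. So it is enough to show that twists by real sets $J$ produce only finitely many conjugacy classes of generating sets. Then, by Fioravanti's theorem, the sets $\gamma(S)$ with $[\gamma]\in\Lambda$ fall into finitely many conjugacy classes, and $\Lambda$ is finite.

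If $J$ is real and $E\subseteq\hat J$, then $J\subseteq(E_\infty)^\perp$. Our assumption therefore gives:
\begin{equation}\label{contain}
\text{every separator contained in $\hat J$ contains $J$.}
\end{equation}
Call a cut $(A,B)$, with $C=A\cap B$, {\it tight} if both $A\setminus C$ and $B\setminus C$ contain a full component. We first check that a twist $(J,Y)$ carries a tight cut to a tight cut with the same Bass--Serre tree. The only edges that a twist changes are those between $Y$ and $J$, whose endpoints in $J$ are permuted.

If $J\subseteq C$, then $w_J\in\la C\ra$, so both factors are preserved. A full component either meets $J^\perp$ or is twisted as a whole or not at all, so it stays full.

Otherwise we may suppose that $J$ meets $A\setminus C$, so that $\hat J\subseteq A$. By \eqref{contain}, each component of $B\setminus C$ has a neighbor in $C\setminus\hat J$. One of these components is full, so
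\begin{equation}\label{conn}
B\setminus\hat J\ \text{ is connected.}
\end{equation}
Up to conjugation we may then assume that $Y$ misses $B$, and again both factors are preserved. By \eqref{contain}, each component of $Y$ is adjacent to every letter of $J$, both before and after the twist. So $Y$ lies in the component of $A\setminus C$ containing $J\setminus C$. That component stays connected and keeps its neighbors, and the others are unchanged. Thus the cut stays tight.

All our generating sets therefore determine the same finite set of trees of tight cuts. For each such tree $\mathcal T$, and each real irreducible spherical component $J$ of the corresponding set $C$, let $\theta_{\mathcal T,J}$ replace $A\cup B$ by $A\cup w_JBw_J$. Here $J$ is identified, from one generating set to another, by the direct factor $\la J\ra$ of the edge group. This gives finitely many involutions on the set of conjugacy classes of generating sets.

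Every real twist is a composite of these. Indeed, let $K$ be a component of the complement of a separator $\hat J$. Up to conjugation, twisting $K$ is the same as twisting each of the other components $L$ of the complement of $\partial K$. The cut between $L\cup\partial L$ and the complement of $L$ is tight, and $J$ is a component of $\partial L$ by \eqref{contain}.

It remains to see that $\theta_{\mathcal T,J}$ and $\theta_{\mathcal T',J'}$ commute. Let the two cuts be $(A,B)$ and $(A',B')$, with intersections $C$ and $C'$. Suppose first that $J'\subseteq C$ and $J\subseteq C'$. Then $J$ and $J'$ are equal or commute, and the two operations visibly commute.

Otherwise we may suppose that $J'$ meets $A\setminus C$. By \eqref{conn}, $B\setminus\hat J'$ lies on one side of the second cut, say in $A'\setminus C'$. The letters of $B\cap\hat J'$ lie in $C$ and so are adjacent to the full component of $B\setminus C$. Hence $B\subseteq A'$, and then $B'\subseteq A$. In either order, the two operations produce
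$$w_JBw_J\ \cup\ (A\cap A')\ \cup\ w_{J'}B'w_{J'}.$$
Finitely many commuting involutions have finite orbits. This completes Step 1.

\vskip 2mm

\noindent {\bf Step 2: an invariant cut of the enlarged diagram.} In a member of $\mathcal S$ which has loose separators, choose one, $C^+$, of least size. Apply Lemma \ref{star} to $W^+$, taking the whole generating set as its distinguished subset. In the notation of that lemma, $Q_i=\la K_i\cup C^+\ra$ and $Z=N/\la C^+\ra$. By minimality every $K_i$ is full.

Each $K_i$ contains a real letter. Otherwise it contains a marker, say $p$, and $C^+$ contains all real neighbors of $p$, namely $P\cup P^\perp$. Then $P\subseteq(C^+)_\infty$, and every real letter in $((C^+)_\infty)^\perp$ lies in $P^\perp\subseteq C^+$. This contradicts looseness.

Suppose that some $Z_i$, say $Z_1$, is trivial. Put $B^+=K_1\cup C^+$ and let $A^+$ be the complement of $K_1$. Then $N\le\la A^+\ra$ by \eqref{free}. For $\phi$ as in Lemma \ref{star}, the automorphism $\ad(n_1^{-1})\phi$ preserves $\la A^+\ra$ and $\la B^+\ra$.

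Suppose instead that all $Z_i$ are non-trivial. The automorphisms of Lemma \ref{star} induce a finitely generated subgroup of $\Out(Z)$, since two representatives preserving $\la C^+\ra$ differ by conjugation by an element of $N$. The Bass--Serre tree of \eqref{free} is a subtree of $T$, and translation length in $T$ is bounded by a multiple of word length. So Lemma \ref{kolchin} applies.

Lift its elements $g_i$ to $N$, choosing the lifts to normalize the set $C^+$, as (P2) allows. The group $W^+$ is obtained by amalgamating each $Q_i$ with $N$ along $N\cap Q_i$. It is therefore also the amalgam of the groups $g_iQ_ig_i^{-1}$ over $\la C^+\ra$. So $C^+\cup\bigcup_ig_iK_ig_i^{-1}$ is a Coxeter generating set, and it belongs to $\mathcal S$ by angle-compatibility. The grouping $Z=Z'*Z''$ defines a cut $(A^+,B^+)$ of this set.

By $(\dagger)$ we may choose $\phi$ to preserve $Z'$ and $Z''$. If $g_iZ_ig_i^{-1}\le Z'$, then $\phi$ carries $g_iQ_ig_i^{-1}$ to its conjugate by some $n\in N$. The image of $n$ lies in $Z'$, because free factors are malnormal and $Z_i\ne1$. Hence $n\in\la A^+\ra$. Applying this also to $\phi^{-1}$, we see that $\phi$ preserves $\la A^+\ra$, and likewise $\la B^+\ra$.

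\vskip 2mm

\noindent {\bf Step 3: removing the markers.} In both cases each side of $(A^+,B^+)$ has a real letter outside $C^+$. So the real letters give a cut $(A,B)$ of a generating set of $W$, and looseness of $C^+$ gives a.

The markers are adjacent, so we may assume that both lie in $A^+$. The automorphism $\phi$ sends the pair $(p,p')$ to a conjugate pair, and each marker is conjugate to no other letter. By (P2), we can compose $\phi$ with conjugation by an element of $\la C^+\ra$ so that it fixes the markers lying in $C^+$. Similarly, $\ad(a^+)\phi$ fixes both markers for some $a^+\in\la A^+\ra$.

A representative which fixes $p$ differs from $\gamma^+$ by conjugation by an element centralizing $p$. So the automorphism that it induces on $W$ preserves $W_P$. The same holds for $p'$ and $W_{P'}$. This gives c. Finally, if the marker of $U$ is not in $C^+$, then all its neighbors lie in $A^+$, so $U\subseteq A$. This gives b.
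\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{closed}]
We induct on the number of non-edges of the diagram. We may assume that $P$ and $P'$ are essential and that $\Lambda$ permutes the reflections. If $\Lambda$ is finite, every admissible representation is $\Lambda$-invariant and Proposition \ref{base} applies.

Otherwise take the cut given by Proposition \ref{cut}; the change of generating set does not alter the number of non-edges. Form $\bar W$ and $\bar\Lambda$ as in Section 5. By Lemma \ref{count}, the theorem holds for $\bar W$.

Property b shows that $(\bar C,\bar C)$ is $\bar\Lambda$-stable, and that so is $(\bar U,\bar C)$ whenever $U\in\{P,P'\}$ and $U\not\subseteq A$. By induction and Proposition \ref{transfer}, the sets $W_C$ and $W_UW_C$ are closed on the factors.

Now take $\phi$ and $a$ as in b and c, and consider $\psi=\ad(\iota_A(a))\bar\phi$. Let $U\in\{P,P'\}$. If $U\subseteq A$, then $\psi$ preserves $\iota_A(W_U)$, and $\iota_A(U)$ is the essential part of $\bar U$.

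If $U\not\subseteq A$, then $\bar\phi$ preserves $\bar W_{\bar U}$ and $a$ normalizes $W_U$. By (P3), $a\in W_{U\cap A}\times W_{U^\perp\cap A}$. A letter of $U^\perp\cap A$ and a letter of $U\cap B$ are adjacent, so one of them lies in $C=D\sqcup F$. In either case their images under $\iota_A$ and $\iota_B$ commute in $\bar W$. Hence $\iota_A(a)$ normalizes $\bar W_{\bar U}$, and $\psi$ preserves this subgroup.

It follows that $(\bar P_\infty,\bar P'_\infty)$ is $\bar\Lambda$-stable. By induction, $\bar W_{\bar P}\bar W_{\bar P'}$ is $\bar\Lambda$-closed, so $W_PW_{P'}$ is closed on the factors. Proposition \ref{bend} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{closed} to the image of $\Gamma$ in $\Out(W)$, with $P=P'=\emptyset$. We obtain a faithful admissible representation of $W$ whose character has a finite $\Gamma$-orbit. Summing over this orbit, we may assume that $\Gamma$ fixes the character. The admissible representation \eqref{hol} of $W\rtimes\Gamma$ is then faithful.
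\end{proof}

To deduce Theorem \ref{aut} we need one more observation.

\begin{proposition}\label{growth}
If $(W,S)$ is unbranched, then every automorphism of $W$ is subexponential.
\end{proposition}

\begin{proof}
We prove the following by induction on $|P|$, for all subsets $P$ of generating sets twist-equivalent to $S$: an automorphism $\gamma$ of $W$ which preserves $W_P$ is subexponential on $W_P$.

If any two letters of $P$ are adjacent, then $\Out(W_P)$ is finite by \cite{HRT}, and there is nothing to prove. Otherwise choose a set $C$ of least size which separates $P$, and apply Lemma \ref{star} to $\la\gamma\ra$. We may replace $\gamma$ by an automorphism $\phi$ as in that lemma.

If $Z_i\ne1$, then $K_i$ is active. By (UB) we may therefore assume that $Z_i=1$ for $i>2$, so that $N\le\la Q_1,Q_2\ra$. After composing with conjugation by an element of $N$, the automorphism $\phi$ preserves both $Q_1$ and $Q_2$. This follows from $(\dagger)$ if $Z_1$ and $Z_2$ are non-trivial. If, say, $Z_2=1$, it follows by arranging that $n_2=1$, since then $N\le Q_1$.

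By induction $\phi$ is subexponential on $Q_1$ and $Q_2$. So the lengths of the elements $\phi^k(n_i)$ grow subexponentially. Also by induction, $\psi_i=\ad(n_i^{-1})\phi$ is subexponential on $Q_i$. Since
$$\phi^k=\ad\bigl(\phi^{k-1}(n_i)\cdots\phi(n_i)\,n_i\bigr)\,\psi_i^k,$$
every letter of $P$ grows subexponentially under $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
The group $\Aut(W)$ is finitely generated \cite{Fi}. By Proposition \ref{growth} and Theorem \ref{main}, the group $W\rtimes\Aut(W)$ has a faithful admissible representation, and so does its subgroup $\Aut(W)$. A finite-index subgroup of $\Out(W)$ embeds in $\Aut(W)$ \cite{Ca}, and we induce from that subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nvb}]
In an even system each $w_J$ is central in $W_J$, so twists preserve the diagram. By Deodhar's description of normalizers \cite{De}, an active component $K$ contains a letter $s$ whose irreducible component in $C\cup\{s\}$ is spherical. In large type, this forces $C$ to be empty or to be a single vertex adjacent to $K$. The hypotheses leave at most two such components in either case, so (UB) holds.
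\end{proof}

\end{document}
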